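\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{The Invasion Time of the City-Road and Fisher-KPP Equations\\ on Sparse Random Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long a population introduced in one city takes to invade a large sparse random network. The population grows logistically in the cities and diffuses along roads of random lengths. Roads of length zero give the Fisher-KPP equation on a graph. The network has $N$ cities and prescribed degrees, which covers Erd\H{o}s--R\'enyi graphs, random regular graphs and power laws of exponent larger than three. We prove that the total population grows at a deterministic exponential rate $\gamma>0$, that the giant component is invaded at time $(1+o(1))\ln N/\gamma$, and that the passage from an almost empty to an almost full network takes a bounded time. The rate is given by a variational formula involving fractional moments of exponential solutions on a Galton--Watson tree. For the Fisher-KPP equation, $\gamma$ equals the principal eigenvalue $f'(0)$ up to a positive threshold and is strictly smaller beyond it.
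\end{abstract}

\section{Introduction}

An invasive species or a pathogen multiplies in towns, ports or habitat patches, and travels along the links between them. One would like to predict the duration of the invasion from the local rates and the architecture of the network. On a lattice the answer is classical: a front advances at a constant speed, which is computed from exponential solutions of the linearized equation \cite{W}. Transportation networks have irregular degrees, no translation invariance and very short distances, so that there is no obvious front to follow. Predictions in that setting rely largely on simulations and on effective distances derived from the linearization \cite{GBB,BH,CHS}.

The rigorous theory of spreading speeds on graphs mostly concerns geometries with a large group of symmetries. Faye, Roquejoffre and Zhao \cite{FRZ}, building on \cite{BF}, introduced the city-road model, found its spreading speed on $\mathbb Z$, and asked what happens on other metric graphs. For the Fisher-KPP equation, speeds are known on homogeneous trees \cite{HH} and on radially symmetric random trees \cite{FHT}, and logarithmic corrections on regular trees were obtained recently \cite{AMPP,Hu}. On Erd\H{o}s--R\'enyi graphs, the simulations of Burioni et al.\ \cite{BCVV} and of Hoffman and Holzer \cite{HH} show that the total population grows exponentially, at a rate which falls below $f'(0)$ when diffusion is slow. Hoffman and Holzer identified the corresponding rate on the homogeneous tree and compared the two numerically. To our knowledge, neither the existence of a rate on the random graph nor its value had been established. We settle both points, for the city-road model and for the Fisher-KPP equation.

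Let $G=(V,E)$ be a finite graph, whose vertices are the cities and whose edges are roads of lengths $\ell_e$. The densities $\rho_x(t)$ in the cities and $v_e(t,\xi)$ on the roads solve
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_tv_e=d\,\partial_\xi^2v_e, &&\xi\in(0,\ell_e),\\
&\rho_x'=f(\rho_x)+\sum_{e\sim x}\big(\alpha v_e(t,x)-\beta\rho_x\big),&&x\in V,\\
&d\,\partial_nv_e(t,x)+\alpha v_e(t,x)=\beta\rho_x,&&e\sim x.
\end{aligned}\right.
\end{equation}
Here $d,\alpha,\beta>0$, $v_e(t,x)$ is the value at the end of $e$ which touches $x$, and $\partial_n$ is the outward derivative there. If a road $e=xy$ has length zero we put $v_e=\beta(\rho_x+\rho_y)/(2\alpha)$, the limiting value as $\ell_e\to0$. When all lengths vanish, \eqref{model} is thus the Fisher-KPP equation
\begin{equation}\label{kpp}
\rho_x'=D\sum_{y\sim x}(\rho_y-\rho_x)+f(\rho_x),\qquad D=\beta/2 .
\end{equation}
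The reaction satisfies
\begin{equation}\tag{H}
f\in C^1([0,1]),\quad f(0)=f(1)=0,\quad 0<f(u)\le ru\ \text{ on }(0,1),\quad r:=f'(0).
\end{equation}
The graph $G_N$ is uniformly distributed among the simple graphs on $N$ vertices with prescribed degrees. We write $N_k$ for the number of vertices of degree $k$ and assume that, for a probability law $(p_k)$ and some $\varsigma\in(0,1]$,
\begin{equation}\tag{G}
\frac{N_k}{N}\to p_k,\qquad \sum_kk^{2+\varsigma}N_k=O(N),\qquad \sum_kk(k-2)p_k>0,\qquad N_k=0\ \text{ if }p_k=0 .
\end{equation}
The lengths are independent with a common law $\nu$, which is either $\delta_0$ or compactly supported in $(0,\infty)$. An Erd\H{o}s--R\'enyi graph with fixed mean degree larger than one is uniform given its degrees, and these satisfy (G) in probability with $(p_k)$ a Poisson law. All our results therefore apply to it.

Under (G) the graph has a unique giant component $\cC$. We start from $\rho_o(0)=\rho^0\in(0,1]$ at a uniformly chosen city $o$, all other cities and all roads being empty. The total population
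\[
M(t):=\sum_x\rho_x(t)+\sum_e\int_0^{\ell_e}v_e(t,\xi)\,\dd\xi\qquad\text{satisfies}\qquad M'(t)=\sum_xf(\rho_x(t))\ge0 .
\]
The carrying capacity of $\cC$ is $M_*:=|\cC|+\frac\beta\alpha\sum_{e\subset\cC}\ell_e$, and the invasion times are
\[
\tau_N(a):=\inf\{t\ge0:\ M(t)\ge aM_*\},\qquad a\in(0,1).
\]
Our results on these quantities are the following.

\paragraph{Long time behavior.} Whatever the initial datum, once the population occupies a fraction $a$ of the giant component, it occupies a fraction $1-a$ after a time independent of $N$. This is Theorem~\ref{thmwindow} in Section~\ref{secLT}. The invasion therefore has one well-defined date.

\paragraph{Linear growth rate.} Seen from one of its roads, $G_N$ looks like a Galton--Watson tree $\cT$. In Section~\ref{secEXP} we construct by a one-step recursion the minimal positive exponential solutions $\ee^{\lambda t}\Phi_\lambda$ of the linearized system on $\cT$, and we set
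\begin{equation}\label{gamma}
\gamma:=\inf\Big\{\theta\lambda:\ \lambda>0,\ 0<\theta\le1,\ \ \E\sum_{y\in\cT}\Phi_\lambda(y)^\theta<\infty\Big\}.
\end{equation}
This number depends on $f$ only through $f'(0)$. The exponent $\theta$ accounts for saturation, through the inequality $\min(1,u)\le u^\theta$.

\paragraph{Asymptotic spreading.} Our main result is Theorem~\ref{thmmain} in Section~\ref{secAS}. It states that $0<\gamma\le r$, that $M(t)$ grows at the exponential rate $\gamma$ until it is of order $N$, and that, given $o\in\cC$,
\[
\frac{\tau_N(a)}{\ln N}\longrightarrow\frac1\gamma\qquad\text{in probability, for every }a\in(0,1).
\]
The arrival time in a typical city has the same asymptotics. There is no restriction on the parameters. In particular, the blocking of propagation that occurs on infinite trees for \eqref{kpp} \cite{HH}, and is expected there for \eqref{model} \cite{FRZ}, does not prevent exponential invasion of the finite network.

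\paragraph{Regular networks and roads of length zero.} In Section~\ref{secREG} we compute $\gamma$ on random regular graphs. We also prove that for \eqref{kpp}, on every network satisfying (G), there is $h\in(0,\infty)$ such that $\gamma=r$ if $r\le hD$ and $\gamma<r$ if $r>hD$ (Theorem~\ref{thmpt}). The principal eigenvalue of the linearization of \eqref{kpp} is $r$ on every finite graph, so it predicts the invasion time exactly when $r\le hD$. This proves the transition observed in \cite{HH}.

\medskip
Two difficulties are specific to random networks. The first is that the invasion lasts long enough to go around cycles, and that the linearization may have unstable modes localized in rare regions. Our supersolution is a sum over self-avoiding paths, in which short cycles are treated as additional sources. The second is that the population may reach almost every city while its density is still a negative power of $N$. The lower estimate then needs a stage which cannot be seen on a tree, and which uses the symmetry of the linearized semigroup.

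Several ingredients have earlier origins. The recursion on the tree goes back to \cite{AAT}, fractional moments of Green functions on trees are central in \cite{AW}, and the optimization over $\theta\le1$ is that of directed polymers on trees \cite{DS}. Exploration by branching processes gives times of order $\ln N$ for first passage percolation \cite{BHH} and for the mixing of the random walk \cite{BLPS} on the same graphs. A transition related to Theorem~\ref{thmpt}, for the entropy of branching random walks on groups, is proved in \cite{BKKS}.

Constants $c,C>0$ never depend on $N$. A property holds \emph{with high probability} (whp) if its probability tends to one, and whp on $\{o\in\cC\}$ if the probability that $o\in\cC$ and the property fails tends to zero. Appendix~\ref{appA} lists the facts on random graphs that we quote.

\section{The Cauchy problem}\label{secCP}

Put $w_e=\alpha v_e/\beta$ and regard $u=(\rho,w)$ as a function on the disjoint union of the cities and the roads. Let $\fm$ be the counting measure on the cities plus $\beta/\alpha$ times the Lebesgue measure on the roads, so that $M=\int u\,\dd\fm$ and $M_*=\fm(\cC)$. Then \eqref{model} reads $\partial_tu=\cL u+\one_Vf(\rho)$, where $-\cL$ is the self-adjoint operator in $L^2(\fm)$ associated with the Dirichlet form
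\[
\frac{\beta d}{\alpha}\sum_e\int_0^{\ell_e}|\partial_\xi w_e|^2+\beta\sum_x\sum_{e\sim x}(w_e(x)-\rho_x)^2 .
\]
For roads of length zero, $w_e=(\rho_x+\rho_y)/2$ is not an unknown and the first sum is absent.

The network being finite, the following facts are standard. The operator $\cL$ has compact resolvent, and $\ee^{t\cL}$ is a symmetric Markov semigroup whose kernel is positive on each component. Data with values in $[0,1]$ give a unique global mild solution with values in $[0,1]$. The comparison principle holds, as one sees by testing with the positive part of the difference. The same proof allows one to drop the differential inequality at cities where the ordering is known for all times.

Let $P_t=\exp t(\cL+r\one_V)$ be the linearized semigroup, and $P_t(x,y)=(P_t\one_y)(x)$ its kernel between cities. It is symmetric and $P_t1\le\ee^{rt}$. For a subgraph $F$ we define $P_t^F$ by making the roads outside $F$ \emph{absorbing}: a city $x$ of $F$ still loses $\beta\deg(x)\rho_x$ but receives nothing from these roads. Thus $P_t^F$ depends only on $F$, its lengths and the degrees in $G$ of its vertices. By comparison, $P_t^F$ increases with $F$, and
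\begin{equation}\label{wait}
P_t^F(x,y)\le P_t(x,y),\qquad P^F_{t+s}(x,y)\ge \ee^{-\beta s\deg x}P_t^F(x,y).
\end{equation}

\begin{lemma}\label{lemlocal}
For each $B$ there is $c_B\in(0,1)$ with the following properties.
\begin{itemize}
\item[(i)] If $x$ and $y$ are equal or adjacent and have degrees at most $B$, then $\rho_y(t+1)\ge c_B\rho_x(t)$.
\item[(ii)] If $0\le\varphi\le1$ is supported in $\cC$, then $\sum_{x\in\cC}(\ee^{\cL}\varphi)(x)\ge c_B\big(\int\varphi\,\dd\fm-\epsilon_BN\big)$, where $\epsilon_B\to0$ as $B\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\deg x\le B$. Compare $\ee^{t\cL}\one_x$ with the solution on one road issued from $x$, when $x$ loses individuals at rate $\beta B$ and the other end either does the same or is kept empty. The strong maximum principle and the compactness of $\supp\nu$ give $\ee^{\cL}\one_x\ge c_B$ at $x$, on the incident roads, and at the neighbors of degree at most $B$. Since $u(t+1)\ge\ee^{\cL}u(t)$, (i) follows. For (ii), write $(\ee^{\cL}\varphi)(x)=\int\varphi\,\ee^{\cL}\one_x\,\dd\fm$ and sum over the cities of degree at most $B$. By (G), the other cities and their roads have measure at most $\epsilon_BN$.
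\end{proof}

\begin{lemma}\label{lemlin}
For $\eps,T>0$ there is $\delta>0$, independent of the network, such that $u(t)\ge\varphi$ and $0\le\varphi\le\delta$ imply $u(t+T)\ge\ee^{-\eps T}P_T\varphi$.
\end{lemma}

\begin{proof}
Choose $\delta\le \ee^{-rT}$ so that $f(u)\ge(r-\eps)u$ on $[0,\delta\ee^{rT}]$. Then $\ee^{-\eps s}P_s\varphi$ is a subsolution for $0\le s\le T$.
\end{proof}

\section{Long time behavior}\label{secLT}

\begin{theorem}\label{thmwindow}
Assume (H) and (G), and let $a\in(0,1/2)$. There is $C(a)$ such that the following holds whp. Every solution with values in $[0,1]$, supported in $\cC$, and such that $M(t_0)\ge aM_*$, satisfies $M(t_0+C(a))\ge(1-a)M_*$.
\end{theorem}

We use the following expansion property, proved in Appendix~\ref{appA}.

\begin{lemma}\label{lemexp}
For each $\eta>0$ there are $B$ and $R$ such that the following holds whp. For every $A\subset\cC$ with $|A|\ge\eta N$, all but $\eta N$ cities of $\cC$ are joined to $A$ by a path of at most $R$ edges whose vertices have degrees at most $B$. By Lemma~\ref{lemlocal}(i), these cities satisfy $\rho_x(t+R)\ge c_B^R\min_A\rho(t)$.
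\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmwindow}]
Whp $cN\le M_*\le CN$. Lemma~\ref{lemlocal}(ii) then gives $c_1\in(0,1/2)$ such that, for $0\le\varphi\le1$ supported in $\cC$,
\begin{equation}\label{c1}
\int\varphi\,\dd\fm\ge aM_*\quad\Longrightarrow\quad\sum_{x\in\cC}(\ee^{\cL}\varphi)(x)\ge2c_1N .
\end{equation}
Take $\varphi=u(t)$ with $t\ge t_0$. At time $t+1$, at least $c_1N$ cities have density at least $c_1$. By Lemma~\ref{lemexp} with $\eta=c_1/2$, there are $R$ and $\delta\in(0,1/2)$ such that, at every time $t\ge t_0+R+1$, all but $\eta N$ cities of $\cC$ have density at least $\delta$. With $f_0:=\min_{[\delta,1-\eta]}f>0$, we obtain for these times
\[
M'(t)\ge f_0\Big(\sum_{x\in\cC}(1-\rho_x(t))-c_1N\Big).
\]
If $M(t)\le(1-a)M_*$, we may also apply \eqref{c1} to $\varphi=\one_\cC-u(t)$. In Duhamel's formula between $t$ and $t+1$, the reaction term is nonnegative with integral $M(t+1)-M(t)$. Hence
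\[
\sum_{x\in\cC}(1-\rho_x(t+1))\ge2c_1N-\big(M(t+1)-M(t)\big).
\]
It follows that $M'(t+1)/f_0+M(t+1)-M(t)\ge c_1N$ as long as $t\ge t_0+R$ and $M(t)\le(1-a)M_*$. The integral of the left side over any time interval is at most $(1+1/f_0)M_*\le CN$. This bounds the length of the interval.
\end{proof}

\section{Exponential solutions and linear growth rate}\label{secEXP}

\subsection{Derivation of the growth rate}

We look for solutions $\ee^{\lambda t}\Phi$ of the linearized system, with $\lambda>0$. On a road $e=xy$ of length $\ell$, the function $\Phi$ is determined by $\Phi(x)$ and $\Phi(y)$. Splitting it into even and odd parts about the midpoint, we find that the net flux from $x$ into the road is $b\,\Phi(x)-\chi\,\Phi(y)$, where
\begin{equation}\label{bchi}
b=\beta\Big(1-\frac{\kappa_++\kappa_-}2\Big),\qquad \chi=\beta\,\frac{\kappa_+-\kappa_-}2,\qquad
\kappa_\pm=\frac{\alpha}{\alpha+\sqrt{d\lambda}\,\big(\tanh\frac\ell2\sqrt{\lambda/d}\big)^{\pm1}} .
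\end{equation}
For $\ell=0$ this means $b=\chi=\beta/2$. The coefficients are continuous in $\ell$ and satisfy
\begin{equation}\label{bchi2}
0<\chi\le b<\beta,\qquad b-\chi=\beta(1-\kappa_+)\le\frac{\beta\lambda\ell}{2\alpha}.
\end{equation}
By the maximum principle, $b$ is nondecreasing and $\chi$ is nonincreasing in $\lambda$. Also, if $\Phi(x),\Phi(y)\ge0$, the values on the road lie between $0$ and $\max(\Phi(x),\Phi(y))$. The linearized system reduces to
\begin{equation}\label{stat}
\Big(\lambda-r+\sum_{e\sim x}b_e\Big)\Phi(x)=\sum_{y\sim x}\chi_{xy}\Phi(y),
\end{equation}
and an absorbing road corresponds to $b=\beta$, $\chi=0$.

Let $\cT$ be the Galton--Watson tree with offspring law $q_k=(k+1)p_{k+1}/\sum_jjp_j$, whose mean $\bar k$ belongs to $(1,\infty)$ by (G). Its root is in generation $1$ and is joined by a road to an extra vertex, its parent. A vertex $x$ is in generation $|x|$ and has $K_x$ children. The road above it has length $\ell_x$ and coefficients $b_x,\chi_x$, and the lengths are independent with law $\nu$. A deterministic tree is called \emph{admissible} if $K_x\in\supp q$ and $\ell_x\in\supp\nu$ for all $x$.

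We solve \eqref{stat} from the bottom up. Set $m_x^{(0)}=\beta$ and, for $j\ge1$,
\begin{equation}\label{rec}
Q_x^{(j)}=\lambda-r+b_x+\sum_{y\text{ child of }x}m_y^{(j-1)},\qquad g_x^{(j)}=\frac{\chi_x}{Q_x^{(j)}},\qquad m_x^{(j)}=b_x-\chi_xg_x^{(j)},
\end{equation}
with the convention $g_x^{(j)}=+\infty$ if $Q_x^{(j)}\le0$. Thus $g_x^{(j)}$ is the ratio between the values of $\Phi$ at $x$ and at its parent, when the roads below the first $j$ generations of the subtree of $x$ are absorbing. By induction, $g^{(j)}_x$ is nondecreasing in $j$ and nonincreasing in $\lambda$, and $m_x^{(j)}$ has the opposite monotonicities. We omit the superscript for the limits as $j\to\infty$.

If $x_1,\dots,x_n=y$ is the line of descent from the root to $y$, we define
\[
\Phi_\lambda(y):=\prod_{i=1}^ng_{x_i},\qquad W_n(y):=\prod_{i=1}^ng_{x_i}^{(n-i+1)}\le\Phi_\lambda(y),
\]
and, for $\theta\in(0,1]$,
\[
Z(\lambda,\theta):=\E\sum_{y\in\cT}\Phi_\lambda(y)^\theta,\qquad A_n(\lambda,\theta):=\E\sum_{|y|=n}K_yW_n(y)^\theta .
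\]
This completes the definition \eqref{gamma} of $\gamma$. The weight $W_n$ depends only on the first $n$ generations, including their numbers of children. Considering generation $n+1$, we get $Z\ge A_n\,\E[(g_{\rm root}^{(1)})^\theta]$. Hence $(A_n)$ is bounded when $Z$ is finite. The next proposition contains a converse.

\begin{proposition}\label{propdist}
Suppose that $A_n(\lambda_0,\theta)=O(n)$, and let $\lambda>\lambda_0$. Then the following hold at the parameter $\lambda$.
\begin{itemize}
\item[(i)] On every admissible tree the limits $Q,g,m$ are finite and satisfy \eqref{rec}. There are constants $C,C_0$ such that, for all $x$, $j\ge1$ and $|y|=n$,
\[
\frac{1}{C(1+K_x)}\le g_x^{(j)}\le g_x\le\frac{C}{1+K_x},\qquad \Phi_\lambda(y)\le C_0W_n(y).
\]
\item[(ii)] $A_n(\lambda,\theta)$ decays exponentially in $n$, and $Z(\lambda,\theta)<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
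\emph{Step 1: the worst branch.} We work at $\lambda_0$ and write $b_0,\chi_0$ for the coefficients. Almost surely all $Q^{(j)}_x$ are positive. Otherwise, with positive probability, the root has one child with $g^{(j)}=\infty$ and another with descendants in generation $j+2$, so that $A_{j+1}=\infty$.

Let $m_*^{(j)}$ be the essential infimum of $m_{\rm root}^{(j)}$, and $m_*$ its decreasing limit. The subtrees of the children are independent, so with positive probability all their values of $m^{(j)}$ are close to $m_*^{(j)}$. The positivity of $Q^{(j+1)}$ at a vertex with $k\ge1$ children then shows that $m_*>-\infty$. Next, $Q_x^{(j+1)}(b_x-m_*)\ge\chi_x^2$ almost surely. The same choice of children, followed by $j\to\infty$, gives
\begin{equation}\label{worst}
\big(\lambda_0-r+b_0(\ell)+km_*\big)\big(b_0(\ell)-m_*\big)\ge\chi_0(\ell)^2\qquad\text{for }k\in\supp q,\ \ell\in\supp\nu,
\end{equation}
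and both factors are positive.

\emph{Step 2: uniform bounds.} Let $\delta=\lambda-\lambda_0$. At the parameter $\lambda$, the recursion for $m$ is given by
\[
\Psi(m_1,\dots,m_k)=b-\frac{\chi^2}{\lambda-r+b+m_1+\dots+m_k}<\beta .
\]
By \eqref{worst}, $\Psi$ is increasing and concave on $[m_*,\beta]^k$, and
\[
\Psi(m_*,\dots,m_*)\ge b_0-\frac{\chi_0^2}{\chi_0^2/(b_0-m_*)+\delta}\ge m_*+\eta
\]
for some $\eta>0$, which is uniform in $k$ and $\ell$ by compactness of $\supp\nu$. On an admissible tree, induction now gives $m_*+\eta\le m_x^{(j)}\le\beta$. Therefore $\delta+K_x\eta\le Q_x^{(j)}\le\lambda+\beta(1+K_x)$. This proves the existence of the limits and the bounds on $g$.

\emph{Step 3: dependence on distant generations.} Put $t_j=(1-\eta/(\beta-m_*))^j$. We claim that $m_x\ge(1-t_j)m_x^{(j)}+t_jm_*$ for all $x$. This is clear for $j=0$. If it holds for $j$, then by monotonicity and concavity
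\[
m_x\ge(1-t_j)m_x^{(j+1)}+t_j(m_*+\eta)\ge(1-t_{j+1})m_x^{(j+1)}+t_{j+1}m_* .
\]
The claim yields $Q_x^{(j+1)}-Q_x\le K_xt_j(\beta-m_*)\le Ct_jQ_x$, that is, $g_x\le(1+Ct_j)g_x^{(j+1)}$. So (i) holds with $C_0=\prod_{j\ge0}(1+Ct_j)$.

\emph{Step 4: decay.} Passing from $\lambda_0$ to $\lambda$ increases each $Q_x^{(j)}$ by at least $\delta$. If $K_x\le B$, it therefore multiplies $g_x^{(j)}$ by at most $1-\eta_B$, with $\eta_B>0$. We treat separately the lines of descent in which at least half of the vertices have more than $B$ children. With $\bar g\ge1$ an upper bound for $g$, and $B$ so large that $\sum_{k>B}kq_k\le1$, we get
\[
A_n(\lambda,\theta)\le(1-\eta_B)^{\theta n/2}A_n(\lambda_0,\theta)+(2\bar g\bar k)^n\Big(\sum_{k>B}kq_k\Big)^{n/2}.
\]
For large $B$ both terms decay exponentially. By (i), generation $n+1$ contributes at most $CA_n(\lambda,\theta)$ to $Z(\lambda,\theta)$.
\end{proof}

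\subsection{Growth on finite trees}

We now show that every rate below $\gamma$ is achieved on a finite tree in a finite time. Fix $k_0\ge1$ with $q_{k_0}>0$. Take a city $o'$ of degree $k_0+1$, make one of its roads absorbing, and let the other $k_0$ be the root roads of independent copies of $\cT$. Let $F_n$ consist of $o'$ and generations $1$ to $n$. An \emph{exit} of $F_n$ is a vertex $z$ with $|z|=n$ and $K_z=k_0$. For integers $n,T\ge1$ and $s\in\mathbb R$, put
\[
\cN(n,T,s):=\E\,\#\big\{\text{exits }z\text{ of }F_n:\ P_T^{F_n}(o',z)\ge\ee^s\big\}.
\]
Each exit is the root of an independent copy of the same structure. The semigroup property and the monotonicity in $F$ give
\begin{equation}\label{super}
\cN(n+n',T+T',s+s')\ge\cN(n,T,s)\,\cN(n',T',s').
\end{equation}

\begin{proposition}\label{propblock}
We have $\gamma\le r$. If $0<\gamma'<\gamma$ and $\Lambda>0$, there are $n,T\ge1$ and $\sigma\ge0$ such that $\cN(n,T,-\sigma)\ge\Lambda\ee^{\sigma+\gamma'T}$.
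\end{proposition}

\begin{proof}
\emph{Step 1.} Let $\gamma'>0$ and $\theta\in(0,1]$. We prove that
\begin{equation}\label{weak}
\cN(n,T,s)\le\ee^{\gamma'T-\theta s}\ \text{ for all }n,T,s\qquad\Longrightarrow\qquad\gamma\le\gamma'.
\end{equation}
Sort the exits according to the integer part of $\ln P_T^{F_n}(o',z)$, which is at most $rT$. Their expected number is at most $k_0\bar k^n$, so those with $P_T^{F_n}(o',z)^\theta\le\bar k^{-n}$ contribute at most $k_0$ to the sum below. There remain $O(n+T)$ classes, and thus
\[
\E\sum_{z\text{ exit}}P_T^{F_n}(o',z)^\theta\le C(n+T)\ee^{\gamma'T}.
\]
Let $\lambda>\gamma'/\theta$ and $\cG(z)=\int_0^\infty\ee^{-\lambda t}P_t^{F_n}(o',z)\,\dd t$. By \eqref{wait}, $\cG(z)\le C\sum_{T\ge1}\ee^{-\lambda T}P_T^{F_n}(o',z)$. Since $\theta\le1$, we deduce that $\E\sum_{z\text{ exit}}\cG(z)^\theta\le Cn$.

If $\cG(z)$ is finite for one $z$, then $\lambda$ exceeds the principal eigenvalue on $F_n$. In that case $\cG$ is finite, positive, and solves \eqref{stat} away from $o'$. Solving from generation $n$ upward, we see that the denominators in \eqref{rec} are positive and that $\cG(z)=\cG(o')W_n(z)$ for $|z|=n$. Moreover $\cG(o')\ge1/(\lambda+\beta(k_0+1))$. Hence $\cG(z)\ge cW_n(z)$ in all cases.

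For an exit $z$ of $F_{n+1}$ with parent $y$, we have $W_{n+1}(z)\ge W_n(y)g_z^{(1)}\ge cW_n(y)$. The expected sum of $W_n(y)^\theta$ over these exits is $k_0q_{k_0}A_n(\lambda,\theta)$. So $A_n(\lambda,\theta)=O(n)$, and Proposition~\ref{propdist} gives $\gamma\le\theta\lambda$. Letting $\lambda$ decrease to $\gamma'/\theta$ proves \eqref{weak}. As $\sum_zP_T^{F_n}(o',z)\le\ee^{rT}$, the case $\theta=1$, $\gamma'=r$ shows that $\gamma\le r$.

\emph{Step 2.} Let $0<\gamma'<\gamma$. For every $\theta\in[0,1]$ there is a triple $(n,T,s)$ such that
\begin{equation}\label{affine}
\ln\cN(n,T,s)+\theta s-\gamma'T>0 .
\end{equation}
For $\theta>0$ this is \eqref{weak}. For $\theta=0$, take $T=1$, then $n$ large, then $s$ very negative, and use $\bar k>1$.

The left side of \eqref{affine} is affine in $\theta$. By compactness, finitely many of these functions have a positive maximum on $[0,1]$. By the minimax theorem some convex combination of them is positive on $[0,1]$, and we may take its coefficients rational. Clearing denominators and using \eqref{super}, we obtain one triple for which \eqref{affine} holds at both $\theta=0$ and $\theta=1$. With $\sigma=\max(-s,0)$ this gives $\cN(n,T,-\sigma)>\ee^{\sigma+\gamma'T}$. A high power of this inequality and \eqref{super} provide the factor $\Lambda$.
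\end{proof}

\section{Asymptotic spreading}\label{secAS}

\begin{theorem}\label{thmmain}
Assume (H) and (G), and let $\gamma$ be defined by \eqref{gamma}. Then $0<\gamma\le r$, and the following hold.
\begin{itemize}
\item[(i)] For every $\eps>0$, whp on $\{o\in\cC\}$,
\[
N^{-\eps}\min\big(\ee^{(\gamma-\eps)t},N\big)\le M(t)\le N^\eps\ee^{(\gamma+\eps)t}\qquad\text{for all }t\ge0 .
\]
\item[(ii)] For every $a\in(0,1)$, conditionally on $o\in\cC$, the ratio $\tau_N(a)/\ln N$ converges to $1/\gamma$ in probability.
\item[(iii)] Let $x$ be a second, independent, uniformly chosen city and let $a\in(0,1)$. Conditionally on $o,x\in\cC$, the ratio $\inf\{t:\rho_x(t)\ge a\}/\ln N$ converges to $1/\gamma$ in probability.
\end{itemize}
\end{theorem}

\subsection{Upper estimate}

\begin{proposition}\label{propsuper}
Suppose that $Z(\lambda_0,\theta)<\infty$, and let $\lambda>\lambda_0$ and $\eps>0$. Whp there are a set of cities $S\ni o$ and a function $\Phi\ge0$ on $V$, equal to $1$ on $S$ and positive on the component of $o$, such that
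\begin{equation}\label{supersol}
\Big(\lambda-r+\sum_{e\sim y}b_e\Big)\Phi(y)\ge\sum_{z\sim y}\chi_{yz}\Phi(z)\quad\text{for }y\notin S,\qquad\sum_y(1+\deg y)\Phi(y)^\theta\le N^\eps .
\end{equation}
\end{proposition}

Fix $\lambda_1\in(\lambda_0,\lambda)$. The non-backtracking walks which begin with a directed edge $e$ of $G_N$ form a tree with root road $e$. This tree is admissible by the last condition in (G). Let $g(e)$ be the value of $g$ at its root, for the parameter $\lambda_1$. With coefficients taken at $\lambda_1$, Proposition~\ref{propdist} gives, for each directed edge $y'\to y$,
\begin{equation}\label{cavity}
\frac{\chi_{y'y}}{g(y'\to y)}+\sum_{z\sim y,\ z\ne y'}\chi_{yz}\,g(y\to z)=\lambda_1-r+\sum_{e\sim y}b_e .
\end{equation}
A \emph{path} is a directed walk without repeated vertex. Its weight $g(\pi)$ is the product of $g(e)$ over its edges, and equals $1$ if there is no edge. A path is \emph{closed} if it has at least two edges and its ends are adjacent. The following estimate is proved in Appendix~\ref{appB}.

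\begin{lemma}\label{lempaths}
Let $\eps\in(0,1)$. There are integers $L_0=L_0(N)$ with the following property. Let $S$ consist of $o$ and the vertices of all cycles of length at most $L_0$. Let $\mathcal P$ be the set of paths which start in $S$ and have no other vertex in $S$. Then whp
\[
\sum_{\pi\in\mathcal P}\big(1+\deg(\text{end of }\pi)\big)g(\pi)^\theta\le N^\eps,\qquad\sum_{\pi\text{ closed},\ |\pi|\ge L_0}g(\pi)^\theta\le\frac1{\ln N},
\]
where $|\pi|$ is the number of edges.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{propsuper}]
Let $\Phi(y)$ be the sum of $g(\pi)$ over the paths of $\mathcal P$ which end at $y$. Only the first inequality in \eqref{supersol} needs a proof. Fix $y\notin S$ and take the coefficients at $\lambda_1$. The sum $\sum_{z\sim y}\chi_{yz}\Phi(z)$ runs over the paths $\pi\in\mathcal P$ which end at a neighbor $z$ of $y$. These are of three kinds.
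\begin{itemize}
\item The path avoids $y$. Adding the edge $z\to y$ gives a path $\pi'\in\mathcal P$ ending at $y$, and the contribution is $g(\pi')\chi_{zy}/g(z\to y)$.
\item The path is some $\pi'\in\mathcal P$ ending at $y$, followed by the edge $y\to z$. Then $z$ is not the predecessor of $y$ in $\pi'$, and the contribution is $g(\pi')\chi_{yz}g(y\to z)$.
\item The path is some $\pi'\in\mathcal P$ ending at $y$, followed by a closed path $\pi''$ from $y$ to $z$. As $y\notin S$, we have $|\pi''|\ge L_0$. By Lemma~\ref{lempaths}, $g(\pi'')\le1$, so that $g(\pi'')\le g(\pi'')^\theta$. These paths contribute at most $\beta\Phi(y)/\ln N$ in total.
\end{itemize}
Grouping the first two kinds according to $\pi'$ and using \eqref{cavity}, we obtain
\[
\sum_{z\sim y}\chi_{yz}\Phi(z)\le\Big(\lambda_1-r+\sum_{e\sim y}b_e+\frac\beta{\ln N}\Big)\Phi(y).
\]
For large $N$, the monotonicity of $b$ and $\chi$ gives the inequality at $\lambda$.
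\end{proof}

Extend $\Phi$ to the roads as in Section~\ref{secEXP}. Then $\ee^{\lambda t}\Phi$ is a supersolution of the linearized system outside $S$, and it dominates $u$ on $S$ and at $t=0$. By (H), $u$ is a subsolution of that system. Hence
\begin{equation}\label{upper}
u(t)\le\min(1,\ee^{\lambda t}\Phi)\le\ee^{\theta\lambda t}\Phi^\theta,\qquad M(t)\le CN^\eps\ee^{\theta\lambda t}.
\end{equation}
Since $\theta\lambda$ can be taken arbitrarily close to $\gamma$, this is the upper bound in Theorem~\ref{thmmain}(i).

\begin{proof}[Proof that $\gamma>0$]
Let $Z(\lambda_0,\theta)<\infty$. The constants in this proof are independent of $(\lambda_0,\theta)$. Apply Proposition~\ref{propsuper} with $\eps=1/2$, on a realization with $o\in\cC$ and $|\cC|\ge cN$. Divide the first inequality in \eqref{supersol} by $\Phi(y)$, sum over $\cC\setminus S$, and use $\Phi(y)/\Phi(z)+\Phi(z)/\Phi(y)\ge2$ on the edges with both ends in this set. Since $\sum_{y\in S}(1+\deg y)\le\sqrt N$, we get
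\[
(r-\lambda)|\cC\setminus S|\le2|E|\max_e(b_e-\chi_e)+\beta\sqrt N .
\]
Let $N\to\infty$ and then $\lambda\downarrow\lambda_0$. With $\ell_+=\max\supp\nu$, \eqref{bchi2} gives
\begin{equation}\label{lamlow}
\lambda_0\ge\frac r{1+C\ell_+}.
\end{equation}
Next choose $B$ with $\bar k_B:=\sum_{k\le B}kq_k>1$. If $K_x\le B$, then $g_x\ge\underline g:=\min_\ell\chi(\lambda_0,\ell)/(\lambda_0+\beta(1+B))$. So the finiteness of $Z$ forces $\bar k_B\,\underline g^{\,\theta}<1$. By \eqref{bchi} and \eqref{lamlow}, $\ln(1/\underline g)\le C(1+\sqrt{\lambda_0})$. Thus $\theta\lambda_0\ge c\lambda_0/(1+\sqrt{\lambda_0})$, which is bounded below by \eqref{lamlow}.
\end{proof}

\subsection{Lower estimate}

\begin{proposition}\label{proplower}
Let $0<\gamma'<\gamma$ and $\eps_0>0$. There is $c>0$ such that, for large $N$ and with probability at least $1-\eps_0$, either $o\notin\cC$ or $M(t)\ge c\min(\ee^{\gamma't},N)$ for all $t\ge0$.
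\end{proposition}

\begin{proof}
Let $\zeta>0$ be the survival probability of $\cT$, and put $c_1=p_{k_0+1}\zeta/4$ and $\Lambda=16/c_1$. Choose $\eps>0$ with $\gamma'+\eps<\gamma$. Proposition~\ref{propblock}, applied to $\gamma'+\eps$, gives $n,T,\sigma$ such that
\[
\cN\omega\ge\Lambda\Theta,\qquad\text{where }\ \cN:=\cN(n,T,-\sigma),\quad\omega:=\ee^{-\sigma-\eps T}\le1,\quad\Theta:=\ee^{\gamma'T}.
\]
The integer $k_*:=\lfloor\cN/8\rfloor$ satisfies $k_*\ge2$ and $k_*\omega\ge\Theta$.

Call $z$ a \emph{successor} of $x$ if the network contains a realization of $F_n$ rooted at $x$, with at most $B$ vertices, in which $z$ is an exit and $P_T^{F_n}(x,z)\ge\ee^{-\sigma}$. We fix $B$ so large that, in the Galton--Watson tree, $o'$ has at least $3\cN/4$ successors on average. Let $\delta$ be given by Lemma~\ref{lemlin}. If $z$ is a successor of $x$, then
\begin{equation}\label{succ}
\rho_z(t+T)\ge\omega\min(\delta,\rho_x(t)).
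\end{equation}

\emph{Step 1: exploration.} We work in the configuration model of Appendix~\ref{appA} and reveal the pairing progressively. By (F1), error probabilities are only multiplied by a constant when we return to $G_N$. A vertex is \emph{seen} once the exploration has reached it, and a pairing is a \emph{collision} if the partner half-edge belongs to a seen vertex. A vertex is \emph{active} if it has degree $k_0+1$ and exactly one paired half-edge.

Let $z_0$ be a large integer. The generation sizes of a surviving supercritical tree tend to infinity. By (F2) we can therefore choose $R_0$ and $B_0$ such that, outside an event of arbitrarily small probability, the following holds if $o\in\cC$. The exploration of the ball of radius $R_0$ around $o$ has no collision, meets only degrees at most $B_0$, and ends with a set $\cA_0$ of $z_0$ active vertices at distance $R_0$.

Suppose that we have a set $\cA_j$ of $z_j:=z_0k_*^j$ active vertices, with $z_j\le\eta_1N$ for a small $\eta_1$ to be chosen. To \emph{process} an active vertex is to explore $n$ generations from its $k_0$ free half-edges. We abandon the process at the first collision, or as soon as more than $B$ vertices would be needed. One process deactivates at most one vertex other than its own starting point. So we can successively process $\lceil z_j/2\rceil$ vertices of $\cA_j$.

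For each process, let $X$ be $-1$ in case of collision, $0$ if it is abandoned for its size, and the number of successors found otherwise. At the end of the round, the number of successors which are still active is at least the sum of the $X$'s. The number of seen vertices never exceeds $C+2B\eta_1N$. By (G) and the Cauchy--Schwarz inequality, they carry at most $C\sqrt{\eta_1}N$ half-edges. Given the past, each pairing can thus be coupled with the creation of a vertex of $\cT$, with failure probability $C\sqrt{\eta_1}+o(1)$. A process makes at most $B$ pairings and $-1\le X\le B$. So for small $\eta_1$ and large $N$, the conditional mean of $X$ is at least $\cN/2$.

By the Azuma--Hoeffding inequality, the sum of the $X$'s is at least $\cN z_j/8\ge z_{j+1}$, except with probability $\ee^{-cz_j}$. We then select $z_{j+1}$ active successors to form $\cA_{j+1}$. The total failure probability $\sum_j\ee^{-cz_j}$ is small when $z_0$ is large. The construction stops at the first index $j_1$ with $z_{j_1}>\eta_1N$.

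By Lemma~\ref{lemlocal}(i) and \eqref{succ}, there is $\delta_0\in(0,\delta]$ such that $\rho(R_0+jT)\ge\delta_0\omega^j$ on $\cA_j$. In particular
\begin{equation}\label{stage1}
M(R_0+jT)\ge\delta_0(k_*\omega)^j\ge\delta_0\Theta^j\qquad\text{for }0\le j\le j_1 .
\end{equation}

\emph{Step 2: reaching almost all cities.} Apply Lemma~\ref{lemexp} to $\cA_{j_1}$ with $\eta=\min(\eta_1,\ee^{-rT})$. At time $t_1:=R_0+j_1T+R$ we have $\rho\ge c\,\omega^{j_1}$ on a set $V'\subset\cC$ with $|\cC\setminus V'|\le\eta N$. If $\sigma>0$, this density is a negative power of $N$.

\emph{Step 3: growth on a set of positive density.} Let $J(x,y)=\ee^{-\eps T}P_T(x,y)$. This matrix is symmetric and its row sums are at most $\ee^{rT}$. For each city of degree $k_0+1$, count the successors obtained by putting its first road aside. In the limiting tree, the branch behind that road is independent of this count and is infinite with probability $\zeta$. By (F2), the sum of the counts over $\cC$ is whp at least $2c_1\cN N$. Hence
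\[
\sum_{x,y\in V'}J(x,y)\ge2c_1\cN\omega N-2\eta N\ee^{rT}\ge4\Theta N .
\]
Remove from $V'$, one at a time, any city whose row sum over the remaining set is less than $\Theta$. By symmetry, each removal decreases the double sum by less than $2\Theta$. We end with a set $U$ such that
\[
|U|\ge2\Theta\ee^{-rT}N,\qquad\sum_{y\in U}J(x,y)\ge\Theta\quad\text{for all }x\in U .
\]
Lemma~\ref{lemlin} and induction give $\rho(t_1+iT)\ge\min(\delta,c\,\omega^{j_1}\Theta^i)$ on $U$ for all $i\ge0$. Since $N\omega^{j_1}\ge z_{j_1}\omega^{j_1}\ge\Theta^{j_1}$, we obtain
\[
M(t_1+iT)\ge c\min(N,\Theta^{j_1+i}).
\]
Together with \eqref{stage1} and the monotonicity of $M$, this proves the proposition.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmmain}]
Item (i) follows from \eqref{upper} and Proposition~\ref{proplower}. The upper bound in (i) gives $\tau_N(a)\ge(1-\eps)\ln N/(\gamma+\eps)-C$. Conversely, Proposition~\ref{proplower} gives $M(\ln N/\gamma')\ge cN$, and Theorem~\ref{thmwindow} then gives $\tau_N(a)\le\ln N/\gamma'+C$. This proves (ii).

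For (iii), \eqref{upper} and \eqref{supersol} show that at most $a^{-\theta}N^\eps\ee^{\theta\lambda t}$ cities reach the level $a$ before time $t$. On the other hand, at time $\tau_N(1-a')$ at most $a'M_*/(1-a)$ cities of $\cC$ are below that level. We conclude by (ii), as $a'$ is arbitrarily small.
\end{proof}

\section{Regular networks and roads of length zero}\label{secREG}

\subsection{Random regular networks}

Suppose that all cities have degree $k+1\ge3$ and all roads have the same length. Then $g$ does not depend on the vertex. By \eqref{rec}, it is the smallest positive root of
\begin{equation}\label{disp}
\frac1g+kg=\frac{\lambda-r+(k+1)b}{\chi},
\end{equation}
and is infinite if there is no such root. We have $Z(\lambda,\theta)<\infty$ if and only if $kg^\theta<1$. This is possible with $\theta\le1$ exactly when $\lambda>\lambda_{\rm h}$, where $\lambda_{\rm h}$ solves $\lambda+(k+1)(b-\chi)=r$. Writing $g=\ee^{-\mu(\lambda)}$, we obtain
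\[
\gamma=\ln k\ \inf_{\lambda>\lambda_{\rm h}}\frac{\lambda}{\mu(\lambda)} .
\]
For $k=1$, \eqref{disp} is the dispersion relation of \cite{FRZ}, where the speed is $\min\lambda/\mu(\lambda)$. On the random network the same ratio is multiplied by the volume growth $\ln k$, and only the summable profiles, those with $\mu>\ln k$, compete.

For \eqref{kpp}, relation \eqref{disp} becomes $\lambda=r+D(\ee^\mu+k\ee^{-\mu}-k-1)$. This function of $\mu$ is convex, so $\gamma=r$ if and only if $r\le D(k-1)\ln k$. We recover the threshold found in \cite{HH} on the infinite homogeneous tree.

\subsection{The transition for the Fisher-KPP equation}

\begin{theorem}\label{thmpt}
Assume (H), (G) and $\nu=\delta_0$. There is $h\in(0,\infty)$, depending only on the degree law, such that $\gamma=r$ if $r\le hD$ and $\gamma<r$ if $r>hD$.
\end{theorem}

\begin{proof}
By rescaling time we may take $D=1$, so that $b=\chi=1$. The recursion \eqref{rec} involves only $s=\lambda-r$, and we write $\Phi_s$ for the profile. Let $\Sigma$ be the set of pairs $(s,\theta)$ with $s>0$ and $Z<\infty$. It does not depend on $r$. By \eqref{lamlow} with $\ell_+=0$ and the monotonicity of $Z$, we have $\gamma=\inf_\Sigma\theta(r+s)$. As $\gamma\le r$, the dichotomy holds with
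\[
h:=\inf\Big\{\frac{\theta s}{1-\theta}:\ (s,\theta)\in\Sigma,\ \theta<1\Big\}.
\]
For $s>0$, induction gives $m\ge0$ and $g\le1/(1+s)$. So $(s,1/2)\in\Sigma$ for large $s$, and $h<\infty$.

To prove that $h>0$, consider the walk on $\cT$ which starts at the root, crosses each edge at rate one, and is killed at the parent of the root. The limit in \eqref{rec} is unchanged if we start from $m^{(0)}=1$, because $m^{(1)}\le1\le\beta$. Hence $g_x$ is the Laplace transform at $s$ of the time needed to go from $x$ to its parent. The Green function $\cG_s$ of the walk is symmetric, so $\cG_s(\text{root},z)=\Phi_s(z)$, and $\cG_s(z,z)\ge1/Q_z=g_z$. The hitting time of $z$ therefore has Laplace transform at most $\Phi_s(z)/g_z=\Phi_s(y)$, where $y$ is the parent of $z$.

Let $\Pi_n(z)$ be the probability, given the tree, that the walk first reaches generation $n+1$ at $z$ and does so before time $C_1n$. We have just shown that
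\begin{equation}\label{Pi}
\Pi_n(z)\le\ee^{sC_1n}\Phi_s(y)\qquad\text{for every }s>0 .
\end{equation}
On a supercritical Galton--Watson tree with finite mean offspring, the simple random walk has almost surely a positive speed, given non-extinction \cite{LPP}. It is in particular transient, so our walk avoids being killed with positive probability. Its holding times have mean at most one. We can thus fix $C_1$ so that $\E\sum_z\Pi_n(z)\ge c$ for large $n$.

Let $1=\phi_0,\phi_1,\dots,\phi_n$ be the values of $\Phi_s$ along the line of descent of $y$. Since $g\le1$, equation \eqref{stat} gives $(2+s)\phi_i\le\phi_{i-1}+\phi_{i+1}$ for $1\le i<n$. Writing $2+s=2\cosh\mu$ with $\mu>0$, this reads
\[
\phi_{i-1}-\ee^{-\mu}\phi_i\ge\ee^{\mu}(\phi_i-\ee^{-\mu}\phi_{i+1}).
\]
As $\phi_{n-1}\ge\phi_n$, it follows that $1\ge\ee^{\mu(n-1)}(1-\ee^{-\mu})\phi_n$. For small $\mu$ we have $h_0:=\mu-2C_1(\cosh\mu-1)>0$, and \eqref{Pi} yields the deterministic bound $\Pi_n(z)\le C\ee^{-h_0n}$.

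Finally let $(s,\theta)\in\Sigma$ and $s'>s$. By \eqref{Pi} and Proposition~\ref{propdist},
\[
c\le\E\sum_z\Pi_n(z)\le C\ee^{-(1-\theta)h_0n}\,\ee^{\theta s'C_1n}\ \E\sum_{|y|=n}K_y\Phi_{s'}(y)^\theta\le C\ee^{(\theta s'C_1-(1-\theta)h_0)n}.
\]
Hence $\theta s'C_1\ge(1-\theta)h_0$, and $h\ge h_0/C_1>0$.
\end{proof}

\section{Discussion}

\paragraph{Summary of main results.} On a sparse random network, the invasion of the giant component takes place at time $(1+o(1))\ln N/\gamma$, within a window of bounded length. The rate $\gamma$ is determined by the linearized system on the limiting tree. It is in general not the principal eigenvalue of that system on the network, because saturation near the source limits the flow of individuals toward the empty regions. For the Fisher-KPP equation this limitation is felt exactly when $r/D$ exceeds a positive threshold.

\paragraph{Natural extensions.} We have not identified the second term of $\tau_N(a)$. The logarithmic delays known on regular trees \cite{AMPP,Hu} suggest a correction of order $\ln\ln N$ when $r>hD$. It is also natural to expect that $hD$ is the asymptotic entropy of the continuous-time walk on the limiting tree, as it is in the regular case. We do not prove this.

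\paragraph{Beyond finite variance.} When the degrees have infinite variance, typical distances are much shorter than $\ln N$, while the bound $M(t)\le\rho^0\ee^{rt}$ still forces an invasion time of order at least $\ln N$. Whether \eqref{gamma} gives the constant in that case is open. Networks with many short cycles also require other arguments.

\appendix

\section{The configuration model}\label{appA}

Give each vertex as many half-edges as its degree, and pair the $H=\sum_kkN_k$ half-edges uniformly at random. Conditioned on being simple, the resulting multigraph is $G_N$. Under (G) we use the following known facts.
\begin{itemize}
\item[(F1)] The probability that the multigraph is simple is bounded below \cite{J}. It thus suffices to prove high-probability statements for the multigraph.
\item[(F2)] Let $\cT^*$ consist of a root with degree law $(p_k)$, to which independent copies of $\cT$ are attached, and let $\varpi>0$ be the probability that it is infinite. Then $|\cC|/N\to\varpi$ in probability, and whp all other components have size $o(N)$. The exploration of a ball of fixed radius around a uniform vertex can be coupled whp with that of $\cT^*$. For a bounded function $\psi$ of such a ball, $N^{-1}\sum_{x\in\cC}\psi(x)\to\E[\psi;\ \cT^*\text{ infinite}]$ in probability. See \cite{BR}. Independent lengths are added by conditioning on the graph and computing a variance.
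\item[(F3)] For each $\eta>0$ there is $\delta>0$ with the following property. If $N>1/\delta$ and a degree sequence satisfies $\sum_kk|N_k/N-p_k|<\delta$, then the largest component of its multigraph has at least $(\varpi-\eta)N$ vertices with probability at least $1-\ee^{-\delta N}$ \cite[Theorem 2]{BR}.
\end{itemize}
The next proof rests on the robustness of the giant component under the deletion of a few edges, which appears in \cite{LM} for Erd\H{o}s--R\'enyi graphs.

\begin{proof}[Proof of Lemma~\ref{lemexp}]
We may assume $\eta<\varpi$. Take $\delta$ from (F3) for $\eta/4$. Fix a set of at most $2\delta'N$ half-edges and condition on their being paired among themselves. Deleting them leaves a configuration multigraph. By (G) and the Cauchy--Schwarz inequality, it satisfies the hypothesis of (F3) if $\delta'$ is small and $N$ is large. For small $\delta'$ there are at most $\ee^{\delta N/2}$ such sets. By a union bound and (F2), whp the deletion of any $\delta'N$ edges leaves a component which contains all but $\eta N/2$ vertices of $\cC$.

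Choose $B$ such that at most $\delta'N/2$ edges touch a vertex of degree larger than $B$, and delete these edges. Choose $R$ with $|E|/R\le\delta'N/2$. Let $U_j$ be the set of vertices within distance $j$ of $A$ in the remaining graph. The sets of edges leaving $U_0,\dots,U_{R-1}$ are disjoint, so for some $j<R$ at most $|E|/R$ edges leave $U_j$. Delete them as well. The large component that remains meets $A$, since $|A|\ge\eta N$. It is therefore contained in $U_j$.
\end{proof}

\section{Sums over paths}\label{appB}

We prove Lemma~\ref{lempaths} in the configuration model, where a path is specified by its vertices and its half-edges. Put $q_k^N=(k+1)N_{k+1}/H$. By (G), $\sum_k(1+k)|q_k^N-q_k|\to0$, and all degrees are $O(\sqrt N)$. We use Proposition~\ref{propdist} at the parameter $\lambda_1$, and let $\bar g\ge1$ be an upper bound for $g$.

\paragraph{Step 1: a local bound for the weights.} Fix $n_0$ with $C_0^\theta A_{n_0}<1/4$. For $|y|=n_0$ in an admissible tree, set $\widehat W(y)=C_0W_{n_0}(y)$ if the first $n_0$ generations contain at most $B$ vertices, all of degree at most $B$. Set $\widehat W(y)=\bar g^{\,n_0}$ otherwise. Then $\Phi_{\lambda_1}(y)\le\widehat W(y)$, and $\widehat W$ lies between two positive constants.

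For the tree with offspring law $q^N$, let $\varphi(k_1,\dots,k_{n_0})$ be the expectation of $\widehat W(y)^\theta$, given that the vertices on the line of descent of $y$ have $k_1,\dots,k_{n_0}$ children. By dominated convergence we can fix $B$ so that, for large $N$,
\begin{equation}\label{half}
\sum_{k_1,\dots,k_{n_0}}\varphi(k_1,\dots,k_{n_0})\prod_{i=1}^{n_0}k_iq^N_{k_i}\le\frac12 .
\end{equation}

\paragraph{Step 2: the weight of a given path.} Let $L=\lfloor C_*\ln N\rfloor$, with $C_*$ so large that $2^{-L/n_0}\le N^{-7}$. Consider a possible path $\pi=(x_0,\dots,x_n)$ with $1\le n\le L$. Let $\Gamma$ consist of the pairs of half-edges which form $\pi$, and of at most $L$ further pairs which do not touch $x_1,\dots,x_{n-1}$. Cut $x_1,\dots,x_{n-1}$ into $\lfloor(n-1)/n_0\rfloor$ consecutive blocks of $n_0$ vertices and a remainder. Let $\varphi_i$ be the value of $\varphi$ at the degrees minus one of the $i$-th block. We claim that, for every fixed integer $J\ge1$ and large $N$,
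\begin{equation}\label{onepath}
\E\big[g(\pi)^\theta\,\big|\,\Gamma\text{ is present}\big]\le(\ln N)^{C(J)}\prod_i\varphi_i+N^{-J}\bar g^{\,n}.
\end{equation}
Indeed $g(\pi)\le C\prod_i\widehat W_i$, where $\widehat W_i$ is computed in the tree of non-backtracking walks which begin with the edge entering block $i$. To determine $\widehat W_i$ it suffices to explore the side branches of the block, with at most $B$ pairings. We do this for one block after another.

Initially the seen vertices are those touched by $\Gamma$. A block \emph{owns} its own vertices and those discovered by its exploration. When a collision occurs, we declare \emph{dirty} the current block and the owner, if any, of the vertex that was hit. We do not explore dirty blocks further. There are $O(\ln N)$ pairings and seen vertices, so each pairing is a collision with conditional probability at most $N^{-1/3}$. Except with probability $N^{-J}$, there are thus at most $4J$ collisions and at most $8J$ dirty blocks. The exceptional event accounts for the last term in \eqref{onepath}.

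There are at most $(L+1)^{8J}$ choices for the set of dirty blocks, and each dirty block satisfies $\widehat W_i^\theta\le C\varphi_i$. The other blocks explore trees which are disjoint from each other and use no pair of $\Gamma$. Any prescribed outcome of these explorations, with $j=O(\ln N)$ pairs in total, has conditional probability at most $(H-C\ln N)^{-j}\le2H^{-j}$. Now $H^{-j}$ is its probability when the partners are drawn independently and uniformly among all half-edges, and that procedure generates independent trees with offspring law $q^N$. The lengths involved are independent too. Summing over the outcomes bounds the contribution of these blocks by twice the product of their $\varphi_i$. This proves \eqref{onepath}.

\paragraph{Step 3: summation.} An inner vertex of degree $k+1$, with its entering and leaving half-edges, can be chosen in at most $Hkq_k^N$ ways. The choices of the last vertex and its entering half-edge, weighted by $1+\deg x_n$, add up to at most $CH$. The $n$ pairs are present with probability at most $2H^{-n}$. Take $J$ so large that $N^{-J}(2\bar k\bar g)^n\le2^{-n/n_0}$ for all $n\le L$. Then \eqref{half} and \eqref{onepath} give, for $1\le n\le L$,
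\begin{equation}\label{sumpath}
\E\sum_{\pi}(1+\deg x_n)\,g(\pi)^\theta\le(\ln N)^C2^{-n/n_0},
\end{equation}
where the sum is over the paths with $n$ edges and a prescribed first half-edge. The same bound holds conditionally on the presence of a given cycle through $x_0$ of length at most $L$, if we sum over the paths which meet this cycle only at $x_0$.

For closed paths we add the closing pair to $\Gamma$. Each of the $n+1$ vertices is now chosen with two half-edges, and $n+1$ pairs must be present. The powers of $H$ cancel again, so that
\begin{equation}\label{sumcycle}
\E\sum_{\pi\text{ closed},\ |\pi|=n}g(\pi)^\theta\le(\ln N)^C2^{-n/n_0}\qquad\text{for }n\le L.
\end{equation}

\paragraph{Step 4: long paths.} Sum \eqref{sumpath} over the first half-edge. By Markov's inequality, whp the sum of $g(\pi)^\theta$ over all paths with $|\pi|=L$ is at most $N^{-5}$, and the sum over all shorter paths is at most $N^2$. Cutting a long path into pieces of length $L$ and a remainder, we get
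\[
\sum_{|\pi|\ge L}g(\pi)^\theta\le N^2\sum_{j\ge1}N^{-5j}\le2N^{-3}.
\]
These paths are negligible in both sums of Lemma~\ref{lempaths}.

\paragraph{Step 5: conclusion.} Take $L_0=\lfloor\eps'\ln N\rfloor$, with $\eps'>0$ so small that $L_0\le L$ and $(2\bar k)^{L_0}\le N^{\eps\varsigma/8}$. Summing \eqref{sumcycle} over $L_0\le n<L$ gives a negative power of $N$. This proves the second estimate of the lemma.

By the count of Step 3, the expected number of cycles of length at most $L_0$ with one marked vertex is at most $CN^{\eps\varsigma/8}$. If the marked vertex must have degree larger than $N^{\eps/4}$, the moment condition in (G) gives an additional factor $CN^{-\eps\varsigma/4}$. So whp every vertex of $S$, including $o$, has degree at most $N^{\eps/4}$. A path of $\mathcal P$ starts either at $o$, or on a short cycle which it does not meet again. By \eqref{sumpath} and its conditional version, the paths of $\mathcal P$ with fewer than $L$ edges, started at a vertex of degree at most $N^{\eps/4}$, contribute in expectation at most
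\[
CN^{\eps\varsigma/8}N^{\eps/4}(\ln N)^C\le N^{\eps/2}
\]
to the first sum of the lemma. Markov's inequality completes the proof.\qed

\end{document}
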